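\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.05in]{geometry}
\usepackage[skip=4pt plus1pt, indent=0pt]{parskip}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{remarks}[remark]{Remarks}
\newtheorem*{assumA}{Assumption A}
\newtheorem*{assumB}{Assumption B}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[The exact mean-field error for opinion dynamics]{The exact mean-field error for opinion dynamics\\ on networks with community structure}
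\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C80, 60F05, 60F10, 60K35}
\keywords{opinion dynamics, stochastic block model, mean-field approximation, large deviations, phase transition}

\begin{abstract}
We consider a Friedkin--Johnsen type opinion process on a directed stochastic block model with $n$ vertices and degrees of order $\theta_n$. Andreou and Olvera-Cravioto bounded the largest error of its mean-field approximation when $\theta_n$ exceeds a multiple of $\log n$, and showed that the error at a single vertex vanishes when $\theta_n\to\infty$. We find the first-order asymptotics of both errors, uniformly in time. The error at a vertex is sub-Gaussian on the scale $\theta_n^{-1/2}$ at every density, and satisfies a central limit theorem whenever $\theta_n\to\infty$. The largest error is asymptotic to an explicit multiple of $\sqrt{\log n/\theta_n}$ when $\theta_n\gg\log n$. When $\log n/\theta_n\to z\in(0,\infty]$, it converges to an explicit value $\Phi(z)$, except at the jumps of $\Phi$, which form a discrete set. The function $\Phi$ can have infinitely many phase transitions. It follows that, for non-degenerate models, the approximation is uniformly accurate if and only if $\theta_n/\log n\to\infty$. We also show that the uniform bound holds without any external signal.
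\end{abstract}

\maketitle

\section{Introduction}

People form their opinions partly from the media and partly from the people they listen to. Mean-field descriptions of this process replace a person's actual contacts by an average over the communities those contacts come from. The resulting formulas are explicit enough to predict consensus or polarization, but they ignore the fact that some people hear an unrepresentative sample of their society. It is therefore natural to ask how far a typical individual is from the prediction, and how far the most atypical one is.

We study these questions for the model of Andreou and Olvera-Cravioto \cite{AO}, a multi-topic version of the DeGroot \cite{DG} and Friedkin--Johnsen \cite{FJ} models on a directed stochastic block model with $n$ vertices and density parameter $\theta_n$. Their main result, \cite[Theorem 3.1]{AO}, has two parts, both uniform in time. If $\theta_n$ exceeds a certain multiple of $\log n$, the expected largest error of the mean-field approximation is $O(\sqrt{\log n/\theta_n})$, plus a term measuring the fluctuation of the community sizes. If only $\theta_n\to\infty$, the expected error at each vertex tends to zero, with no rate given. The theorem does not say whether the first bound is attained, or what happens to the largest error at and below the scale $\log n$.

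Our aim is to replace both statements by exact asymptotics. We prove the following.
\begin{enumerate}
\item \emph{One vertex.} The error has $L^p$ norm $O(\sqrt{p/\theta_n})$ for all $p$ and all densities. After multiplication by $\sqrt{\theta_n}$ it has an explicit Gaussian limit, from slowly growing degrees up to dense graphs.
\item \emph{The worst vertex, $\theta_n\gg\log n$.} The largest error is $(\sigma^*+o(1))\sqrt{2\log n/\theta_n}$, with $\sigma^*$ explicit.
\item \emph{The worst vertex, $\theta_n=O(\log n)$.} The largest error is of order one, and its limit solves an optimization problem over paths of communities. It is attained at the start of a chain of individuals, each of whom listens to one person only. Longer chains appear as the density drops, and each new length can cause a phase transition.
\item \emph{No media.} The constant in the uniform bound does not depend on the weight given to the external signals, and that weight may be zero.
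\end{enumerate}

Section~\ref{S.Model} describes the model and Section~\ref{S.Main} states the results. Section~\ref{S.Lit} compares them with earlier work, and Section~\ref{S.Proofs} contains the proofs.

\section{The Model}\label{S.Model}

We use the model of \cite{AO}, and describe the dynamics first and the random network second.

\subsection{The opinion process on a fixed graph}

Take a directed graph without loops on $V_n=\{1,\dots,n\}$. We write $j\to i$ when $i$ listens to $j$, and $d_i^-$ for the in-degree of $i$. Given weights $B_{ij}\ge0$, set
\[
\Sigma_i=\sum_{j}B_{ij}1(j\to i),\qquad C_{ij}=\frac{B_{ij}1(j\to i)}{\Sigma_i},
\]
with $C_{ij}=0$ if $\Sigma_i=0$. Vertex $i$ has an internal belief $\mathbf Q_i$, an initial opinion $\mathbf R_i^{(0)}$ and media signals $\mathbf Z_i^{(t)}$, $t\ge0$, all in $[-1,1]^\ell$, where $\ell$ is the number of topics. We call these variables the \emph{data} of $i$. Fix $c,d\ge0$ with $b:=1-c-d\ge0$. Except in Theorem~\ref{T.NoMedia}, we assume $d>0$. The opinions evolve by
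\begin{equation}\label{eq:Rec}
\mathbf R_i^{(k+1)}=c\sum_jC_{ij}\mathbf R_j^{(k)}+b\,\mathbf R_i^{(k)}+\mathbf W_i^{(k+1)},\qquad \mathbf W_i^{(k)}=d\,\mathbf Z_i^{(k)}+c\,\mathbf Q_i1(d_i^-=0).
\end{equation}
They remain in $[-1,1]^\ell$. We write $R^{(k)}$ and $W^{(k)}$ for the $n\times\ell$ matrices with these rows.

\subsection{The network}

Vertex $i$ has a community label $J_i\in\{1,\dots,K\}$, and $\pi_r^{(n)}$ is the fraction of vertices with label $r$. Fix a nonzero kernel $\kappa\ge0$. For $j\ne i$, the edge $j\to i$ is present with probability $\kappa(J_j,J_i)\theta_n/n$, and $B_{ij}$ has a law $G_{J_i,J_j}$ on a bounded interval $[0,H]$. All edges and weights are independent.

\begin{assumA}
The labels are deterministic, $\pi_r^{(n)}\to\pi_r>0$ for each $r$, and $1\le\theta_n\le n/\max\kappa$. We consider only $n\ge2$ for which $\pi_r^{(n)}\ge\pi_r/2$ for all $r$.
\end{assumA}

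\begin{assumB}
The data of different vertices are independent, and independent of the edges and weights. The law of the data of $i$ depends only on $J_i$. Given $(\mathbf Q_i,\mathbf R_i^{(0)})$, the $\mathbf Z_i^{(t)}$ are i.i.d., with a law depending only on $(J_i,\mathbf Q_i)$.
\end{assumB}

\begin{remarks}\
\begin{enumerate}
\item Random labels with $\pi_r^{(n)}\to\pi_r$ in probability, as in \cite{AO}, are covered by conditioning on them and passing to subsequences.
\item Independence of the initial opinions is also used in \cite[Theorem 5.3]{AO}. It cannot simply be dropped: if all of them equal one common random sign, the approximation fails at time one.
\end{enumerate}
\end{remarks}

\section{Main Results}\label{S.Main}

Let $B_{(r,r')}$ have law $G_{r,r'}$, mean $\beta_{rr'}$ and second moment $v_{rr'}$. Put
\[
\lambda_r=\sum_{r'}\pi_{r'}\kappa(r',r),\qquad
\lambda_r^+=\sum_{r'}\pi_{r'}\kappa(r',r)P(B_{(r,r')}>0),\qquad
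\mu_r=\sum_{r'}\pi_{r'}\kappa(r',r)\beta_{rr'},
\]
and $\cI=\{r:\mu_r>0\}=\{r:\lambda_r^+>0\}$. Let $M$ be the $K\times K$ matrix with entries $m_{rr'}=\pi_{r'}\kappa(r',r)\beta_{rr'}/\mu_r$ for $r\in\cI$, and with zero rows for $r\notin\cI$. Define $\mu_{n,r}$ and $M_n$ in the same way, with $\pi^{(n)}$ in place of $\pi$. Let $\bar R$ and $\bar W$ be the $K\times\ell$ matrices whose $r$th rows are the means of $\mathbf R_i^{(0)}$ and of $d\,\mathbf Z_i^{(0)}+c\,\mathbf Q_i1(\lambda_r=0)$ for $J_i=r$.

With $a_{s,t}=\binom ts b^{t-s}c^s$, which is zero for $s>t$, the mean-field process is
\begin{equation}\label{eq:MF}
\boldsymbol{\mathcal R}_i^{(k)}=\sum_{t<k}b^t\mathbf W_i^{(k-t)}+b^k\mathbf R_i^{(0)}+\sum_{s\ge1}\Big(M_n^s\Big[\sum_{t<k}a_{s,t}\bar W+a_{s,k}\bar R\Big]\Big)_{J_i\bullet}.
\end{equation}
Our object of study is the error $D^{(k)}=R^{(k)}-\mathcal R^{(k)}$, with rows $\bD_i^{(k)}$. As in \cite{AO}, $\|D^{(k)}\|_\infty=\max_i\|\bD_i^{(k)}\|_1$. We allow $k=\infty$, which denotes the stationary pair, that is, the limit in law of $(R^{(k)},\mathcal R^{(k)})$. We set $a_{s,\infty}=0$.

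\begin{theorem}\label{T.Moments}
There is a constant $\Gamma$, independent of $n$ and $\theta_n$, such that for all $p\ge1$ and $k_0\ge1$,
\[
\sup_{0\le k\le\infty}\max_{i\in V_n}E\big[\|\bD_i^{(k)}\|_1^p\big]^{1/p}\le\Gamma\sqrt{\frac p{\theta_n}},
\qquad
E\Big[\max_{1\le k\le k_0}\|D^{(k)}\|_\infty\Big]\le\Gamma\sqrt{\frac{\log(nk_0)}{\theta_n}}.
\]
\end{theorem}

\begin{remark}\label{R.Shift}
The process in \cite{AO} is \eqref{eq:MF} with $M$ in place of $M_n$, and with the exact mean of $\mathbf W_i^{(0)}$ in place of $\bar W$. Let $\mathcal E_n=\max_{r,r'}|\pi^{(n)}_{r'}\pi_r/(\pi_r^{(n)}\pi_{r'})-1|$. Then $\|M_n^s-M^s\|_\infty\le s\mathcal E_n$ (see the proof of \cite[Theorem 5.2]{AO}), and $P(d_i^-=0)\le\Gamma e^{-\gamma\theta_n}$ for some $\gamma>0$ when $\lambda_{J_i}>0$. So the two processes differ by a deterministic shift of size $O(\mathcal E_n+e^{-\gamma\theta_n})$, uniformly in $k$.

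Theorem~\ref{T.Moments} therefore contains both parts of \cite[Theorem 3.1]{AO}, and gives the second part the rate $\theta_n^{-1/2}+\mathcal E_n$. The limit theorems below apply to the process of \cite{AO} whenever the shift is negligible on the relevant scale. In Theorem~\ref{T.Max}(b) this only requires $\theta_n\to\infty$.
\end{remark}

To state the limits, fix $k\le\infty$ and a direction $\bu\in[-1,1]^\ell$. For $s\ge1$ define
\begin{equation}\label{eq:Marks}
x_j^{(s)}=\bu\cdot\Big(d\sum_{t<k}a_{s,t}\mathbf Z_j^{(t)}+a_{s,k}\mathbf R_j^{(0)}\Big),\qquad q_j^{(s)}=c\sum_{t<k}a_{s,t}\,\bu\cdot\mathbf Q_j,
\end{equation}
and $y_j^{(s)}=x_j^{(s)}+1(\lambda_{J_j}=0)q_j^{(s)}$. All three are zero for $s=0$. These \emph{marks} are what vertex $j$ contributes to a listener $s$ steps away. Let $(X_r^{(s)},U_r^{(s)},Y_r^{(s)})_{s\ge0}$ have the law of $(x_j^{(s)},q_j^{(s)},y_j^{(s)})_{s\ge0}$ for $J_j=r$, independently of the $B_{(r,r')}$, and put
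\[
h_r^{(s)}=\sum_{t\ge1}\sum_{r'}(M^t)_{rr'}E\big[Y_{r'}^{(s+t)}\big],\qquad T_r^{(s)}=Y_r^{(s)}+h_r^{(s)}.
\]
Note that $h_r^{(s)}=\sum_{r'}m_{rr'}E[T_{r'}^{(s+1)}]$. When $\theta_n/n\to\rho$, define, for $r\in\cI$,
\begin{align*}
\sigma_r^2(k,\bu)&=\frac1{\mu_r^2}\sum_{r'}\pi_{r'}\kappa(r',r)\big(v_{rr'}-\rho\,\kappa(r',r)\beta_{rr'}^2\big)E\big[(T_{r'}^{(1)}-h_r^{(0)})^2\big],\\
\varsigma_r^2(k,\bu)&=\sum_{r'}\frac1{\pi_{r'}}\operatorname{Var}\Big(\sum_{s\ge1}(M^s)_{rr'}Y_{r'}^{(s)}\Big),
\end{align*}
and set both to zero for $r\notin\cI$. The first variance comes from sampling the neighbors. The second comes from the fluctuation of the whole population, and matters only on dense graphs.

\begin{theorem}\label{T.CLT}
Suppose $\theta_n\to\infty$ and $\theta_n/n\to\rho\ge0$. For every $k\le\infty$, every $\bu$, and any vertex $i=i_n$ in community $r$,
\[
\sqrt{\theta_n}\,\bu\cdot\bD_i^{(k)}\Rightarrow N\big(0,\ \sigma_r^2(k,\bu)+\rho\,\varsigma_r^2(k,\bu)\big),
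\]
with convergence of all moments. Moreover, with $\mathbf e_1,\dots,\mathbf e_\ell$ the coordinate vectors, uniformly in $k$,
\[
\sqrt{\theta_n}\,E\big[\|\bD_i^{(k)}\|_1\big]\to\sqrt{2/\pi}\,\sum_{l=1}^\ell\big(\sigma_r^2(k,\mathbf e_l)+\rho\,\varsigma_r^2(k,\mathbf e_l)\big)^{1/2}.
\]
\end{theorem}

We turn to the largest error. For $r\in\cI$ and $L\ge0$, let
\begin{gather*}
\psi_{r,L}(t,x)=\sum_{r'}\pi_{r'}\kappa(r',r)E\Big[1-e^{tB_{(r,r')}(T_{r'}^{(L+1)}-x)}\Big],\qquad I_{r,L}(x)=\sup_{t\ge0}\psi_{r,L}(t,x),\\
T^*_{r,L}=\max_{r':\,m_{rr'}>0}\esssup T_{r'}^{(L+1)},\qquad g_{r,L}(w)=\sup\big\{x\in[h_r^{(L)},T^*_{r,L}]:I_{r,L}(x)\le w\big\},\quad w\ge0.
\end{gather*}
Informally, $g_{r,L}(w)$ is the largest neighborhood average that occurs with probability about $e^{-w\theta_n}$. For every $r$, put $x^*_{r,s}=\esssup X_r^{(s)}$ and $x^\circ_{r,s}=\esssup(X_r^{(s)}+U_r^{(s)})$.

\begin{defin}\label{D.Route}
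A \emph{route} is a sequence of communities $r_0,\dots,r_L$, $L\ge0$, with $m_{r_sr_{s+1}}>0$ for $s<L$, together with one of the following \emph{endings}, where $r=r_L$:
\begin{enumerate}
\item[(E1)] a biased neighborhood, allowed if $r\in\cI$, with any cost $w\ge0$ and gain $x^*_{r,L}+g_{r,L}(w)$;
\item[(E2)] no inbound neighbors, with cost $\lambda_r$ and gain $x^\circ_{r,L}$;
\item[(E3)] only neighbors of weight zero, allowed if $\lambda_r^+<\lambda_r$, with cost $\lambda_r^+$ and gain $x^*_{r,L}$.
\end{enumerate}
The \emph{cost} of the route is $\sum_{s<L}\lambda^+_{r_s}$ plus the cost of its ending. Its \emph{gain} is $\sum_{s<L}x^*_{r_s,s}-h_{r_0}^{(0)}$ plus the gain of its ending. For $z\in(0,\infty]$, let $\Phi_k(z)$ be the supremum of the gain over all $\bu\in\{-1,1\}^\ell$ and all routes of cost at most $z$.
\end{defin}

Let $\mathcal D$ be the discrete set of finite sums of the numbers $\lambda_r$ and $\lambda_r^+$, with repetition allowed. The function $\Phi_k$ is nondecreasing, right-continuous, and continuous outside $\mathcal D$ (Lemma~\ref{L.g}). Also $\Phi_k(\infty-)=\Phi_k(\infty)$.

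\begin{theorem}\label{T.Max}
Let $0\le k\le\infty$.
\begin{enumerate}
\item[(a)] If $\theta_n/\log n\to\infty$ and $\theta_n/n\to\rho\ge0$, then
\[
\sqrt{\frac{\theta_n}{2\log n}}\,\|D^{(k)}\|_\infty\to\sigma_k^*:=\max_r\max_{\bu\in\{-1,1\}^\ell}\sigma_r(k,\bu)\qquad\text{in $L^1$, uniformly in $k$.}
\]
\item[(b)] If $\log n/\theta_n\to z\in(0,\infty]$, then for every $\epsilon>0$,
\[
P\Big(\Phi_k(z-)-\epsilon\le\|D^{(k)}\|_\infty\le\Phi_k(z)+\epsilon\Big)\to1.
\]
If $z\notin\mathcal D$, in particular if $z=\infty$, then $\|D^{(k)}\|_\infty\to\Phi_k(z)$ in $L^1$, uniformly in $k$.
\end{enumerate}
\end{theorem}

\begin{cor}\label{C.Threshold}
Suppose that $\sigma_k^*$, computed with $\rho=0$, is positive for some $k$. Then
\[
\sup_{k\ge0}E\big[\|D^{(k)}\|_\infty\big]\to0\qquad\text{if and only if}\qquad\theta_n/\log n\to\infty.
\]
\end{cor}

\begin{remarks}\
\begin{enumerate}
\item The hypothesis of the corollary holds with $k=1$ as soon as $c>0$ and the initial opinions are not deterministic in some community $r'$ with $\max_r m_{rr'}>0$.
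\item At a jump of $\Phi_k$ we obtain only the two bounds in (b). They cannot be improved in terms of $z$ alone: by a diagonal argument, each is the limit for some sequence with $\log n/\theta_n\to z$.
\item Here is an example. Take $K=\ell=1$, $\kappa=1$, unit weights, $0<c=1-d<1$ and $k=\infty$. Let the signals be fair random signs independent of the beliefs. Then $\sigma^*_\infty=cd$ for $\rho=0$. Let $\phi:[0,\frac12]\to[0,1]$ be the inverse of
\[
x\mapsto1-(1+x)^{-(1+x)/2}(1-x)^{-(1-x)/2},
\]
extended by $\phi=1$ on $[\frac12,\infty)$. If the beliefs are zero, then
\[
\Phi_\infty(z)=c-c^{L+1}+d\,c^{L+1}\phi(z-L),\qquad L=\lfloor z\rfloor.
\]
This function is constant on each interval $[L+\frac12,L+1]$ and has a square-root singularity at every integer. So there is a phase transition at $\theta_n\sim(\log n)/L$ for every $L\ge1$. If instead the beliefs are fair signs, the same formula holds for $z<2$, and at $z=2$ the function jumps from $c-c^3$ to its maximum $c$.
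\end{enumerate}
\end{remarks}

The constants in Theorem~\ref{T.Moments}, like those in \cite{AO}, depend on $d$. Our last result removes this dependence from the uniform bound. It includes the case $d=0$, which is DeGroot's model with no contraction.

\begin{theorem}\label{T.NoMedia}
There is a constant $\Gamma_0$, depending only on $\ell$, $\kappa$, $\pi$ and the laws $G_{r,r'}$, such that for all $c,d\ge0$ with $c+d\le1$,
\[
\sup_{0\le k<\infty}E\big[\|D^{(k)}\|_\infty\big]\le\Gamma_0\sqrt{\frac{\log n}{\theta_n}}.
\]
If $\theta_n\ge\Gamma_0\log n$, then also $\sup_{0\le k<\infty}\max_iE[\|\bD_i^{(k)}\|_1]\le\Gamma_0\theta_n^{-1/2}$.
\end{theorem}

\section{Related Literature}\label{S.Lit}

The closest work is \cite{AO}, from which we take the model, the mean-field process and the expansion in powers of $C$. That paper uses concentration of ratios of random sums above the scale $\log n$, and a coupling with a branching process below it. The second argument already produces a term of order $\theta_n^{-1/2}$, but together with a coupling error that is only shown to vanish, for polylogarithmic $\theta_n$. We replace the coupling by a first-passage inequality (Lemma~\ref{L.Hit}) that holds at every density. For bounded degrees, the opinion of a typical vertex is described by a recursion on a tree \cite{FLO}.

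Several other linear processes on random graphs are known to be close to their averaged versions. Personalized PageRank is treated in \cite{AKL} and gossip dynamics in \cite{XJ}. For Friedkin--Johnsen equilibria, \cite{WXJ} gives Euclidean bounds when the degrees exceed a multiple of $\log n$, and \cite{GSV} approximates the expected equilibrium in the maximum norm when the degrees are much larger than $\log n$. The effect of community structure on the speed of DeGroot learning is studied in \cite{GJ}. Central limit theorems for spatial autoregressions on sparse graphons, aimed at statistical inference, appear in \cite{LL}. To our knowledge, no earlier work identifies the limit of the largest error in any regime.

Two ideas used below have precedents elsewhere. Computing a second moment with two walks, and discarding the cases where they meet, is a standard tool for random digraphs; see \cite{BCS}. Paths of low-degree vertices also govern the spectral gap of the Laplacian of an Erd\H os--R\'enyi graph, which changes at the degrees $(\log n)/L$, as shown by Ducatez and Rivier \cite{DR}. In Theorem~\ref{T.Max}(b), such paths compete with large deviations of the neighborhood at their far end.

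\section{Proofs}\label{S.Proofs}

We begin with a decomposition of the error that is used throughout. Section~\ref{SS.Mom} proves Theorem~\ref{T.Moments} and Section~\ref{SS.CLT} proves Theorem~\ref{T.CLT}. Sections~\ref{SS.Above} and~\ref{SS.Below} prove the two parts of Theorem~\ref{T.Max}, and Section~\ref{SS.NoMedia} proves Theorem~\ref{T.NoMedia}.

Write $\theta=\theta_n$. The constants $\Gamma,\gamma>0$ may change from line to line, and do not depend on $n$, $\theta$ or $p$. We assume $c>0$ and $\cI\neq\emptyset$, since otherwise the error is zero. ``Whp'' means with probability tending to one.

We write $\PP$ and $\EE$ for probability and expectation given the data of all vertices. Norms $\|\cdot\|_{L^p}$ refer to $\PP$. \emph{Row $i$} is the collection $(1(j\to i),B_{ij})_j$, and the rows are independent under $\PP$. A random vector $(f_j)_{j\in V_n}$ is \emph{local} if each $f_j$ is a function of row $j$ and of the data of all vertices. Two examples are
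\[
\iota_j=1(d_j^-=0,\ \lambda_{J_j}>0),\qquad\chi_j=1(J_j\in\cI,\ \Sigma_j<\theta\mu_{n,J_j}/2).
\]

We use two standard results. The first is Bernstein's inequality \cite[Chapter 2]{BLM}. If $S$ is a sum of independent centered variables bounded by $A$, with variance at most $v$, then $P(|S|\ge x)\le2\exp(-x^2/(2v+2Ax/3))$, and so $\|S\|_{L^p}\le\Gamma(\sqrt{pv}+Ap)$. The second is the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ}. Let $V_n$ be random vectors in $\mathbb R^m$ and $b_n\to\infty$. If $b_n^{-1}\log E[e^{b_nt\cdot V_n}]\to\Lambda(t)$, with $\Lambda$ finite and differentiable on $\mathbb R^m$, then $V_n$ satisfies the large deviation principle with speed $b_n$ and with the Legendre transform of $\Lambda$ as rate function.

Fix $k$ and $\bu$, and let $\alpha=c/(c+d)$ and $\omega_s=d\sum_{t<k}a_{s,t}+a_{s,k}$. We have $\sum_sa_{s,t}=(1-d)^t$, $\sum_ta_{s,t}=\alpha^s/(c+d)$ and $a_{s,t}\le\alpha^s$. Hence
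\begin{equation}\label{eq:MarkBound}
\sum_{s\ge0}\omega_s=1,\qquad|x_j^{(s)}|\le\ell\omega_s\le2\ell\alpha^s,\qquad|q_j^{(s)}|\le\ell\alpha^s.
\end{equation}
Iterating \eqref{eq:Rec} gives $R^{(k)}=\sum_{s\ge0}C^s\big(\sum_{t<k}a_{s,t}W^{(k-t)}+a_{s,k}R^{(0)}\big)$, and the term $s=0$ cancels in $D^{(k)}$. By Assumption B, replacing $W^{(k-t)}$ by $W^{(t)}$ does not change the law of $D^{(k)}$. From now on $D^{(k)}$ denotes this time-reversed version, which also makes sense for $k=\infty$. Put
\[
\tilde y_j^{(s)}=x_j^{(s)}+1(d_j^-=0)q_j^{(s)}=y_j^{(s)}+\iota_jq_j^{(s)},\qquad S^{(s)}=\sum_{t\ge1}C^t\tilde y^{(s+t)}=C\big(\tilde y^{(s+1)}+S^{(s+1)}\big).
\]
Then
\begin{equation}\label{eq:DS}
\bu\cdot\bD_i^{(k)}=S_i^{(0)}-\sum_{s\ge1}\sum_{r'}(M_n^s)_{J_ir'}E\big[Y_{r'}^{(s)}\big].
\end{equation}

For $f\in\mathbb R^n$, let $\bar f\in\mathbb R^K$ be its vector of community averages. Define
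\begin{gather*}
\hat h^{(s)}=\sum_{t\ge1}M_n^t\bar y^{(s+t)},\qquad\tau_j^{(s)}=y_j^{(s)}+\hat h_{J_j}^{(s)},\qquad e_j^{(s)}=S_j^{(s)}-\hat h^{(s)}_{J_j},\\
\xi_j^{(s)}=(C\tau^{(s+1)})_j-\hat h^{(s)}_{J_j},\qquad\eta_j^{(s)}=\xi_j^{(s)}+\iota_jq_j^{(s)}.
\end{gather*}
Under $\PP$, the vectors $\hat h^{(s)}$ and $\tau^{(s)}$ are deterministic, with $\hat h^{(s)}=M_n\bar\tau^{(s+1)}$, and $\xi^{(s)}$ and $\eta^{(s)}$ are local. When $d>0$, all these quantities are at most $\Gamma\alpha^s$ in absolute value. The recursion for $S^{(s)}$ reads $e^{(s)}=\xi^{(s)}+C(\iota q^{(s+1)}+e^{(s+1)})$, where $\iota q$ is the entrywise product. Therefore
\begin{equation}\label{eq:Decomp}
\bu\cdot\bD_i^{(k)}=e_i^{(0)}+\Delta_{J_i},\qquad e^{(s)}=\xi^{(s)}+\sum_{t\ge1}C^t\eta^{(s+t)},
\end{equation}
where
\begin{equation}\label{eq:Delta}
\Delta_r=\sum_{r'}\frac1{n\pi_{r'}^{(n)}}\sum_{j:J_j=r'}\ \sum_{s\ge1}(M_n^s)_{rr'}\big(y_j^{(s)}-E[y_j^{(s)}]\big).
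\end{equation}
The innermost sums are independent over $j$, centered and bounded. Hoeffding's inequality gives
\begin{equation}\label{eq:DeltaBound}
E[|\Delta_r|^p]^{1/p}\le\Gamma\sqrt{p/n}\le\Gamma\sqrt{p/\theta}.
\end{equation}
By Hoeffding's inequality and the Borel--Cantelli lemma, almost surely, for every $r$ and $s$, the empirical law of $(x_j^{(s)},q_j^{(s)})$ over community $r$ converges weakly to the law of $(X_r^{(s)},U_r^{(s)})$. Then $\hat h^{(s)}\to h^{(s)}$, and the empirical law of $\tau_j^{(s)}$ converges to that of $T_r^{(s)}$. In asymptotic statements under $\PP$ we fix data for which this holds, and for which no mark exceeds its essential supremum.

\subsection{Moment bounds}\label{SS.Mom}

The first lemma deals with a single row.

\begin{lemma}\label{L.Row}
We have $\EE[\iota_i]+\EE[\chi_i]\le\Gamma e^{-\gamma\theta}$, and hence $\|\iota_i\|_{L^p}+\|\chi_i\|_{L^p}\le\Gamma\sqrt{p/\theta}$. Let $J_i=r\in\cI$, let $\tau\in\mathbb R^n$ be deterministic, and put $h=(M_n\bar\tau)_r$. Suppose $|\tau_j-h|\le A$ whenever $m_{rJ_j}>0$. Then $N=\sum_jB_{ij}1(j\to i)(\tau_j-h)$ satisfies $|\EE[N]|\le\Gamma A$, and
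\[
\big\|((C\tau)_i-h)1(\Sigma_i>0)\big\|_{L^p}\le\Gamma A\sqrt{p/\theta},\qquad p\ge1.
\]
\end{lemma}

\begin{proof}
If a loop at $i$ were allowed, the means of $\Sigma_i$ and $N$ would be exactly $\theta\mu_{n,r}$ and $0$. Omitting it changes them by $O(1)$ and $O(A)$. The variances are $O(\theta)$ and $O(A^2\theta)$. Bernstein's inequality, applied to $\Sigma_i$ and $d_i^-$, gives the bounds on $\chi_i$ and $\iota_i$; for the $L^p$ norms use $e^{-\gamma x}\le\Gamma x^{-1/2}$ with $x=\theta/p$.

On $\{\Sigma_i>0\}$ we have $(C\tau)_i-h=N/\Sigma_i$, which is at most $A$ in absolute value. This settles the case $p\ge\theta$. For $p\le\theta$, use $|N|/\Sigma_i\le2|N|/(\theta\mu_{n,r})+A\chi_i$ and $\|N\|_{L^p}\le\Gamma A\sqrt{p\theta}$.
\end{proof}

If $J_j\notin\cI$, then $\xi_j^{(s)}=0$. If $J_j\in\cI$ and $\Sigma_j=0$, then $|\xi_j^{(s)}|\le\Gamma\alpha^s\chi_j$. So the lemma yields
\begin{equation}\label{eq:Eta}
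\|\xi_j^{(s)}\|_{L^p}+\|\eta_j^{(s)}\|_{L^p}\le\Gamma\alpha^s\sqrt{p/\theta}.
\end{equation}
The next lemma transports such bounds through powers of $C$, although $C^s$ and $\eta^{(s)}$ are dependent.

\begin{lemma}\label{L.Hit}
If $f\ge0$ is local, then $\EE[(C^sf)_i]\le(s+1)\max_j\EE[f_j]$ for all $i$ and $s\ge0$.
\end{lemma}

\begin{proof}
Run the Markov chain with substochastic matrix $C$ from $i$, and let $p_{ij}$ be the probability that it visits $j$ by time $s$. Then $(C^s)_{ij}\le p_{ij}$ and $\sum_jp_{ij}\le s+1$. Until its first visit to $j$ the chain does not use row $j$, so $p_{ij}$ is independent of $f_j$. Thus $\EE[(C^sf)_i]\le\sum_j\EE[p_{ij}]\EE[f_j]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.Moments}]
By Jensen's inequality, $|(C^s\eta^{(s)})_i|^p\le(C^s|\eta^{(s)}|^p)_i$. Lemma~\ref{L.Hit} and \eqref{eq:Eta} give
\begin{equation}\label{eq:Terms}
\|(C^s\eta^{(s)})_i\|_{L^p}\le\Gamma(s+1)\alpha^s\sqrt{p/\theta}.
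\end{equation}
Sum over $s$ in \eqref{eq:Decomp}, add \eqref{eq:DeltaBound}, and let $\bu$ run over the coordinate vectors. The constants do not depend on $k$, so the first bound follows. For the second, bound the maximum of $nk_0$ variables by the $p$th root of the sum of their $p$th powers, with $p=2\log(nk_0)$. This step uses only the marginal laws, so the time reversal does not affect it.
\end{proof}

This proof used only that the marks are functions of their own vertex's data and decay geometrically in $s$. Moreover, \eqref{eq:DS} is linear in the marks. The marks for $k$ and for $\infty$ differ by at most $\Gamma\min\{\alpha^s,(1-d)^k\}\le\Gamma(1-d)^{k/2}\alpha^{s/2}$. Applying the proof to their difference gives
\begin{equation}\label{eq:Unif}
\begin{aligned}
E\big[\|\bD_i^{(k)}-\bD_i^{(\infty)}\|_1\big]&\le\Gamma(1-d)^{k/2}\theta^{-1/2},\\
E\big[\|D^{(k)}-D^{(\infty)}\|_\infty\big]&\le\Gamma(1-d)^{k/2}\min\{1,\sqrt{\log n/\theta}\}.
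\end{aligned}
\end{equation}
Consequently, once a limit in Theorem~\ref{T.CLT} or~\ref{T.Max} is proved for each $k\le\infty$, it is uniform in $k$. The moment bounds also give the uniform integrability needed for convergence of moments and in $L^1$. It therefore remains to prove convergence in law, or in probability, for a fixed $k$.

\subsection{Gaussian fluctuations}\label{SS.CLT}

For $J_i=r\in\cI$, put $N_i^{(s)}=\sum_jB_{ij}1(j\to i)(\tau_j^{(s+1)}-\hat h_r^{(s)})$. Then $N_i^{(s)}=\Sigma_i\xi_i^{(s)}$, also when $\Sigma_i=0$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:Lin}
\Big\|\xi_i^{(s)}-\frac{N_i^{(s)}}{\theta\mu_{n,r}}\Big\|_{L^2}\le\|\xi_i^{(s)}\|_{L^4}\Big\|1-\frac{\Sigma_i}{\theta\mu_{n,r}}\Big\|_{L^4}\le\frac\Gamma\theta.
\end{equation}
With Lemma~\ref{L.Row}, this shows that $|\EE[\eta_i^{(s)}]|\le\Gamma/\theta$ for every vertex $i$.

If the edge $j\to i$ has probability $p_j$, then $B_{ij}1(j\to i)$ has variance $p_j(v_{rJ_j}-p_j\beta_{rJ_j}^2)$. The summands of $N_i^{(0)}$ are bounded, and each is nonzero with probability $O(\theta/n)$. So, if $\theta/n\to\rho$, Taylor expansion gives, uniformly over $|t|\le1$ and over $i$ in community $r$,
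\begin{equation}\label{eq:CGF}
\log\EE\big[e^{tN_i^{(0)}}\big]=\tfrac12t^2\theta\big(\mu_r^2\sigma_r^2+o(1)\big)+O(|t|+\theta|t|^3),\qquad\sigma_r=\sigma_r(k,\bu).
\end{equation}

The terms with $t\ge1$ in \eqref{eq:Decomp} are negligible because of cancellation.

\begin{lemma}\label{L.TwoWalks}
For each fixed $s\ge1$, $\|(C^s\eta^{(s)})_i\|_{L^2}=O(\theta^{-3/4})$.
\end{lemma}

\begin{proof}
We may replace $\eta^{(s)}$ by the local vector $\zeta=\eta^{(s)}-\EE[\eta^{(s)}]$, at a cost of $O(1/\theta)$. For a path $\mathbf j=(j_0,\dots,j_s)$ with $j_0=i$, let $C_{\mathbf j}=\prod_{t<s}C_{j_tj_{t+1}}$. Then
\[
(C^s\zeta)_i^2=\sum_{\mathbf j,\mathbf j'}C_{\mathbf j}C_{\mathbf j'}\zeta_{j_s}\zeta_{j'_s}.
\]
Call a pair \emph{bad} if $j_s\in\{j_0,\dots,j_{s-1},j'_0,\dots,j'_s\}$. If a pair is not bad, then $\zeta_{j_s}$ is independent of the other factors, so the term has mean zero.

Let $f_j=\max_lC_{jl}$. This vector is local and $f_j\le\Gamma/\theta+\chi_j$. Summing first over $j_s$ and then using Lemma~\ref{L.Hit},
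\[
\EE\Big[\sum_{\rm bad}C_{\mathbf j}C_{\mathbf j'}\Big]\le(2s+1)\EE[(C^{s-1}f)_i]=O(1/\theta).
\]
Apply H\"older's inequality, with exponents $4,4,2$, to the measure $C_{\mathbf j}C_{\mathbf j'}\,d\PP$. With Lemma~\ref{L.Hit} and \eqref{eq:Eta}, it gives
\[
\EE[(C^s\zeta)_i^2]\le\EE[(C^s\zeta^4)_i]^{1/2}\,O(\theta^{-1/2})=O(\theta^{-3/2}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.CLT}]
If $r\notin\cI$ the error is zero, so let $r\in\cI$. By Lemma~\ref{L.TwoWalks}, with \eqref{eq:Terms} providing domination, $\sqrt\theta\,\|e_i^{(0)}-\xi_i^{(0)}\|_{L^2}\to0$. Use \eqref{eq:Lin}, and \eqref{eq:CGF} with $t$ of order $\theta^{-1/2}$. They show that $\sqrt\theta\,e_i^{(0)}\Rightarrow N(0,\sigma_r^2)$ under $\PP$, for almost all data.

The variable $\Delta_r$ is a function of the data. By \eqref{eq:Delta} and the Lindeberg theorem, $\sqrt n\,\Delta_r\Rightarrow N(0,\varsigma_r^2)$. Conditioning on the data in the characteristic function, we find that $\sqrt\theta(e_i^{(0)}+\Delta_r)\Rightarrow N(0,\sigma_r^2+\rho\varsigma_r^2)$. The formula for the mean follows by taking $\bu=\mathbf e_l$.
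\end{proof}

\subsection{The largest error above the scale $\log n$}\label{SS.Above}

We now show that, simultaneously at all vertices with enough inbound weight, only the first layer of neighbors matters. For $f\ge0$ put $\Xi(f)=\theta^{-1}\max_i\Sigma_i(Cf)_i$.

\begin{lemma}\label{L.Xi}
Let $f\ge0$ be local, with $\|f_j\|_{L^p}\le A\sqrt{p/\theta}$ for all $j$ and all $p\ge1$. Then
\[
\EE[\Xi(f)]\le\Gamma A\,\theta^{-1/2}(1+\log n/\theta).
\]
\end{lemma}

\begin{proof}
We may take $A=1$. Then $\EE[e^{\sqrt\theta f_j}]\le1+\sum_{p\ge1}p^{p/2}/p!\le\Gamma$. Let $F_i=\sqrt\theta\sum_{j\ne i}1(j\to i)f_j$. The indicators belong to row $i$, and $f_j$ depends on row $j$, so all these variables are independent. Hence $\EE[e^{F_i}]\le(1+\Gamma\theta/n)^n\le e^{\Gamma\theta}$, and $\EE[\max_iF_i]\le\log n+\Gamma\theta$ by Jensen's inequality. Finally, $\Xi(f)\le H\theta^{-3/2}\max_iF_i$.
\end{proof}

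\begin{prop}\label{P.Heavy}
For $0<\epsilon\le1$ and $s\ge0$,
\[
\EE\Big[\max_{i:\,\Sigma_i\ge\epsilon\theta}\big|e_i^{(s)}-\xi_i^{(s)}\big|\Big]\le\Gamma\epsilon^{-1}\theta^{-1/2}(1+\log n/\theta).
\]
\end{prop}

\begin{proof}
Fix $t\ge1$ and let $f=|\eta^{(s+t)}|\le\Gamma\alpha^t$. If $\chi_j=0$, then either $\Sigma_j=0$ or $\Sigma_j\ge\gamma\theta$. So, entrywise,
\[
Cf\le\Gamma\Xi(f)+\Gamma\alpha^t\chi,\qquad C\chi\le\Gamma\Xi(\chi)+\chi.
\]
For $t\ge2$, iterating the second inequality gives $C^{t-1}\chi\le\Gamma t\,\Xi(\chi)+C\chi$. If $\Sigma_i\ge\epsilon\theta$, then $(C\chi)_i\le\Xi(\chi)/\epsilon$ and $(Cf)_i\le\Xi(f)/\epsilon$. For such $i$ and all $t\ge1$, it follows that
\[
(C^tf)_i\le\Gamma\epsilon^{-1}\big(\Xi(f)+t\alpha^t\,\Xi(\chi)\big).
\]
Take expectations using Lemmas~\ref{L.Row} and~\ref{L.Xi} and \eqref{eq:Eta}, and sum over $t$ in \eqref{eq:Decomp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.Max}(a)]
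Fix $\bu$ and $r\in\cI$. Since $\theta\gg\log n$, Bernstein's inequality gives $\max_{J_i=r}|\Sigma_i/(\theta\mu_r)-1|\to0$ in probability. By Proposition~\ref{P.Heavy} and \eqref{eq:DeltaBound}, the maximum over community $r$ of $|\bu\cdot\bD_i^{(k)}-N_i^{(0)}/\Sigma_i|$ is $O(\theta^{-1/2})$ in probability. It thus suffices to show that
\begin{equation}\label{eq:MaxN}
\max_{i:J_i=r}\frac{N_i^{(0)}}{\mu_r\sqrt{2\theta\log n}}\to\sigma_r\qquad\text{in probability.}
\end{equation}
Apply \eqref{eq:CGF} with $t$ of order $\sqrt{\log n/\theta}$, and the G\"artner--Ellis theorem with speed $\log n$, along an arbitrary sequence of vertices. If $\sigma_r>0$, we get, for each $x>0$ and uniformly in $i$,
\[
\PP\big(N_i^{(0)}>x\mu_r\sqrt{2\theta\log n}\big)=n^{-x^2/\sigma_r^2+o(1)}.
\]
If $\sigma_r=0$, both tails are smaller than any power of $n$. The $N_i^{(0)}$ are independent under $\PP$ and there are order $n$ of them, so \eqref{eq:MaxN} follows. To conclude, note that $\|D^{(k)}\|_\infty$ is the maximum of $\bu\cdot\bD_i^{(k)}$ over $i$ and $\bu\in\{-1,1\}^\ell$.
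\end{proof}

\subsection{The largest error at and below the scale $\log n$}\label{SS.Below}

Throughout this subsection $\log n/\theta\to z\in(0,\infty]$, so $\theta/n\to0$. By \eqref{eq:DS}, $\bu\cdot\bD_i^{(k)}=S_i^{(0)}-h_{J_i}^{(0)}+o(1)$ uniformly in $i$. We start with the functions in Definition~\ref{D.Route}.

\begin{lemma}\label{L.g}
Fix $r\in\cI$ and $L$, drop the subscripts $r,L$, and write $h=h_r^{(L)}$. If $x=h$ or $h<x<T^*$, there is $t_x\ge0$ with $\psi(t_x,x)=I(x)$ and $\partial_t\psi(t_x,x)=0$. The function $g$ is continuous and nondecreasing, with $g(0)=h$. If $T^*>h$, then $g(w)>h$ for all $w>0$. Finally, $\Phi_k$ is right-continuous, and continuous outside $\mathcal D$.
\end{lemma}

\begin{proof}
The function $\psi(\cdot,x)$ is concave, vanishes at $0$, and has derivative $\mu_r(x-h)$ there. So $I(h)=0$ and $t_h=0$. If $T^*=h$, then $g\equiv h$. Otherwise, $\psi(t,x)\to-\infty$ as $t\to\infty$, uniformly for $x$ in compact subsets of $[h,T^*)$. Hence $I$ is continuous on $[h,T^*)$, and for $h<x<T^*$ the supremum is positive and attained at some $t_x>0$. Since $\psi(t,\cdot)$ is strictly increasing for $t>0$, so is $I$ on $[h,T^*)$. Thus $g$ is the inverse of $I$, capped at $T^*$, and has the stated properties.

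Each step of a route costs at least $\min_{r\in\cI}\lambda_r^+>0$. So only finitely many sequences $r_0,\dots,r_L$ are affordable when $z$ is bounded. Each sequence and type of ending becomes affordable at a point of $\mathcal D$, and from that point on its best gain is continuous in $z$. This proves the last claim.
\end{proof}

Next we estimate the probabilities of the steps and endings of a route. Uniformly over $j$ in community $r$,
\begin{equation}\label{eq:Zero}
\PP(d_j^-=0)=e^{-\theta(\lambda_r+o(1))},\qquad\PP(\Sigma_j=0)=e^{-\theta(\lambda_r^++o(1))}.
\end{equation}

\begin{lemma}\label{L.Costs}
Suppose $z<\infty$. Fix $r\in\cI$, $L\ge0$, $w\ge0$ and $\delta>0$. There is $\epsilon_0>0$ such that, for each $\epsilon\in(0,\epsilon_0]$, all large $n$, all $j$ with $J_j=r$ and all $l$:
\begin{enumerate}
\item[(i)] $\PP(C_{jl}>0,\ \Sigma_j<\epsilon\theta)\le\Gamma(\theta/n)e^{-\theta(\lambda_r^+-\delta)}$;
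\item[(ii)] $\PP\big(\Sigma_j>0,\ (C\tau^{(L+1)})_j>g_{r,L}(w)+\delta\big)\le e^{-\theta w}$;
\item[(iii)] $\PP\big(\Sigma_j\ge\epsilon\theta,\ (C\tau^{(L+1)})_j\ge g_{r,L}(w)-2\delta\big)\ge e^{-\theta(w+o(1))}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the notation of Lemma~\ref{L.g}. Let $N(x)=\sum_lB_{jl}1(l\to j)(\tau_l^{(L+1)}-x)$. The summands are independent and $\theta/n\to0$, so for all real $t,t'$,
\begin{equation}\label{eq:Poisson}
\frac1\theta\log\EE\big[e^{tN(x)+t'\Sigma_j}\big]\to\Lambda(t,t'):=\sum_{r'}\pi_{r'}\kappa(r',r)E\Big[e^{B_{(r,r')}(t(T_{r'}^{(L+1)}-x)+t')}-1\Big].
\end{equation}
The convergence is uniform in $j$, and is unaffected by deleting one summand. Note that $\Lambda(t,0)=-\psi(t,x)$.

(i) The edge $l\to j$ has probability at most $\Gamma\theta/n$. Independently, by Chernoff's bound, the remaining weight is below $\epsilon\theta$ with probability at most $\exp\{\theta(t\epsilon+\Lambda(0,-t)+o(1))\}$ for any $t>0$. Since $\Lambda(0,-t)\to-\lambda_r^+$ as $t\to\infty$, it suffices to take $t$ large and then $\epsilon_0$ small.

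(ii) Let $x=g(w)+\delta$. If $x>T^*$, the event is impossible for large $n$, because $\tau_l^{(L+1)}\le T^*+o(1)$ whenever $m_{rJ_l}>0$. Otherwise $I(x)>w$, so $\psi(t,x)>w$ for some $t\ge0$. The event implies $N(x)>0$, and Chernoff's bound applies.

(iii) If $g(w)=h$, take $x=h$. Otherwise take $x\in(h,g(w))$ with $x\ge g(w)-\delta$. In both cases $I(x)\le w$. By Lemma~\ref{L.g}, $\nabla\Lambda(t_x,0)=(0,2\epsilon_1)$ for some $\epsilon_1>0$. The Legendre transform of $\Lambda$ at this point equals $-\Lambda(t_x,0)=I(x)$. The G\"artner--Ellis lower bound for $(N(x),\Sigma_j)/\theta$ gives
\[
\PP\big(|N(x)|<\delta\epsilon_1\theta,\ \Sigma_j>\epsilon_1\theta\big)\ge e^{-\theta(w+o(1))}.
\]
On this event $(C\tau^{(L+1)})_j=x+N(x)/\Sigma_j\ge x-\delta$. It remains to require $\epsilon_0\le\epsilon_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.Max}(b), upper bound]
Fix $\bu\in\{-1,1\}^\ell$. The key observation is that an average is at most a maximum. If $\Sigma_j>0$, there is a vertex $l$ with
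\begin{equation}\label{eq:Greedy}
C_{jl}>0\qquad\text{and}\qquad S_j^{(s)}\le\tilde y_l^{(s+1)}+S_l^{(s+1)}.
\end{equation}
Starting from $j_0=i$ and applying this $L$ times, we obtain vertices $j_0,\dots,j_L$. Their labels $r_s$ satisfy $m_{r_sr_{s+1}}>0$. The vertices before the last have inbound neighbors, so
\begin{equation}\label{eq:Path}
S_i^{(0)}\le\sum_{s<L}x^*_{r_s,s}+\tilde y_{j_L}^{(L)}+S_{j_L}^{(L)}.
\end{equation}
If $\Sigma_{j_L}=0$, then $S_{j_L}^{(L)}=0$. In that case $\tilde y_{j_L}^{(L)}$ is at most the gain of (E2) if $d^-_{j_L}=0$. If $d^-_{j_L}>0$, then (E3) is allowed and $\tilde y_{j_L}^{(L)}$ is at most its gain.

\emph{The case $z=\infty$.} Fix $L_0$, and continue until $\Sigma_{j_L}=0$ or $L=L_0$. In the second case, the last two terms of \eqref{eq:Path} and the gain of (E2) are all $O(\alpha^{L_0})$. Hence $\bu\cdot\bD_i^{(k)}\le\Phi_k(\infty)+\Gamma\alpha^{L_0}+o(1)$ for all $i$. Let $L_0\to\infty$.

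\emph{The case $z<\infty$.} Fix $\delta>0$, and put $\lambda_*=\min_{r\in\cI}\lambda_r^+$. Choose $L_0$ with $L_0\lambda_*>z+\delta$, and then $\delta'<\min\{\lambda_*/2,\ \delta/(2L_0+2)\}$. Choose $\epsilon\le1$ so that Lemma~\ref{L.Costs}(i) holds with $\delta'$ for all $r\in\cI$. Call $j$ \emph{light} if $0<\Sigma_j<\epsilon\theta$. A \emph{chain} is a sequence of distinct vertices $j_0,\dots,j_L$ in which $j_s$ is light and $C_{j_sj_{s+1}}>0$ for every $s<L$.

The expected number of directed cycles of $L$ light vertices is at most $(\Gamma\theta e^{-\lambda_*\theta/2})^L$. So whp there is no such cycle with $L\le L_0$.

Now fix labels $r_0,\dots,r_L$ with $L\le L_0$, and put $w_0=\sum_{s<L}\lambda^+_{r_s}$. Let $F_j$ be events determined by row $j$, with $\PP(F_j)\le e^{-\theta(w-\delta')}$. By independence of the rows, the expected number of chains with these labels for which $F_{j_L}$ occurs is at most
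\[
n(\Gamma\theta)^Le^{-\theta(w_0+w-(L+1)\delta')}.
\]
This tends to zero if $w_0+w\ge z+\delta$. Apply it to the sure event, to the events in \eqref{eq:Zero}, and to the event in Lemma~\ref{L.Costs}(ii). There are finitely many label sequences, so whp every chain with $L\le L_0$ has the following properties:
\begin{itemize}
\item $w_0\le z+\delta$, and in particular $L<L_0$;
\item if $d^-_{j_L}=0$, then $w_0+\lambda_{r_L}\le z+\delta$;
\item if $\Sigma_{j_L}=0$, then $w_0+\lambda^+_{r_L}\le z+\delta$;
\item if $\Sigma_{j_L}>0$, then $(C\tau^{(L+1)})_{j_L}\le g_{r_L,L}(z+\delta-w_0)+\delta$.
\end{itemize}
By Proposition~\ref{P.Heavy}, whp we also have
\begin{equation}\label{eq:HeavyS}
\big|S_j^{(L)}-(C\tau^{(L+1)})_j\big|=\big|e_j^{(L)}-\xi_j^{(L)}\big|\le\delta\qquad\text{for all }L\le L_0\text{ and all $j$ with }\Sigma_j\ge\epsilon\theta.
\end{equation}

Assume all these events occur. From any vertex $i$, apply \eqref{eq:Greedy} as long as the current vertex is light. No vertex repeats within $L_0$ steps, so we obtain a chain, and it stops at some $L<L_0$. Its last vertex has $\Sigma_{j_L}=0$ or $\Sigma_{j_L}\ge\epsilon\theta$. In the first case its labels form a route with ending (E2) or (E3). In the second we use the ending (E1) with $w=z+\delta-w_0$. Either way the cost is at most $z+\delta$, and \eqref{eq:Path} gives
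\[
\bu\cdot\bD_i^{(k)}\le\Phi_k(z+\delta)+2\delta+o(1)\qquad\text{for all }i.
\]
Let $\delta\downarrow0$ and use the right-continuity of $\Phi_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.Max}(b), lower bound]
Fix $\bu\in\{-1,1\}^\ell$, $\delta>0$, and a route $r_0,\dots,r_L$ of cost less than $z$ whose ending has cost $w$. It suffices to find, whp, a vertex whose error in direction $\bu$ is at least the gain of the route minus $O(\delta)$. Suppose first that $z<\infty$, or that the ending is not (E1).

For $J_j=r_L$, define an event $F_j$ according to the ending. For (E1) take the event in Lemma~\ref{L.Costs}(iii), for (E2) take $\{d_j^-=0\}$, and for (E3) take $\{\Sigma_j=0<d_j^-\}$. By that lemma, \eqref{eq:Zero} and $\theta\ge1$, we have $\PP(F_j)\ge\gamma e^{-\theta(w+o(1))}$.

By the convergence of the empirical laws, there are disjoint sets $\mathcal V_0,\dots,\mathcal V_L$, determined by the data and of size at least $\gamma n$, such that each $j\in\mathcal V_s$ has label $r_s$ and $x_j^{(s)}\ge x^*_{r_s,s}-\delta$. For the ending (E2), we instead require $x_j^{(L)}+q_j^{(L)}\ge x^\circ_{r_L,L}-\delta$ on $\mathcal V_L$. Define, by downward induction,
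\[
\mathcal A_L=\{j\in\mathcal V_L:F_j\text{ occurs}\},\qquad\mathcal A_s=\{j\in\mathcal V_s:C_{jl}=1\text{ for some }l\in\mathcal A_{s+1}\}.
\]
The set $\mathcal A_{s+1}$ depends only on the rows in $\mathcal V_{s+1}\cup\dots\cup\mathcal V_L$. Given those rows, the events $\{j\in\mathcal A_s\}$, $j\in\mathcal V_s$, are independent. Each asks that $j$ have exactly one inbound neighbor of positive weight, lying in $\mathcal A_{s+1}$. So each has probability at least
\[
\gamma|\mathcal A_{s+1}|(\theta/n)e^{-\theta(\lambda^+_{r_s}+o(1))}.
\]
A sum of independent indicators whose mean diverges is whp at least half its mean. By downward induction, whp
\[
|\mathcal A_s|\ge\gamma n\exp\Big\{-\theta\Big(w+\sum_{s\le t<L}\lambda^+_{r_t}+o(1)\Big)\Big\},\qquad0\le s\le L.
\]
The right side diverges for every $s$ because the route costs less than $z$, and this justifies each step of the induction. Hence whp there are vertices $j_s\in\mathcal A_s$ with $C_{j_sj_{s+1}}=1$ for $s<L$. For these,
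\[
S_{j_0}^{(0)}=\sum_{s<L}x_{j_s}^{(s)}+\tilde y_{j_L}^{(L)}+S_{j_L}^{(L)}.
\]
For (E2) and (E3) the last term is zero. For (E1) it is whp at least $g_{r_L,L}(w)-3\delta$, by Proposition~\ref{P.Heavy}. So $\bu\cdot\bD_{j_0}^{(k)}$ is at least the gain of the route minus $(L+4)\delta+o(1)$, as required.

It remains to treat the ending (E1) when $z=\infty$. Its gain is at most $x^*_{r_L,L}+T^*_{r_L,L}$, and $T^*_{r_L,L}=\esssup T_{r'}^{(L+1)}$ for some $r'$ with $m_{r_Lr'}>0$. This essential supremum is the gain of an ending at $r'$ and depth $L+1$. Indeed, take (E1) with $w=0$ if $r'\in\cI$, take (E2) if $\lambda_{r'}=0$, and take (E3) otherwise. So the route can be extended by one step without lowering its gain.

Repeating this, we reach either an ending (E2) or (E3), which was treated above, or an arbitrarily large length $L'$. In the latter case, run the construction with $F_j$ the sure event. The gain of the ending and $\tilde y^{(L')}_{j_{L'}}+S^{(L')}_{j_{L'}}$ are both $O(\alpha^{L'})$, so we lose at most $L'\delta+\Gamma\alpha^{L'}$. Let $\delta\downarrow0$ and then $L'\to\infty$.
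\end{proof}

\begin{proof}[Proof of Corollary~\ref{C.Threshold}]
Sufficiency follows from Theorem~\ref{T.Moments}. If $\theta_n/\log n\not\to\infty$, then $\log n/\theta_n\to z\in(0,\infty]$ along a subsequence. Choose $k,r,\bu$ with $\sigma_r(k,\bu)>0$. Then the variables $T_{r'}^{(1)}$ with $m_{rr'}>0$ are not all a.s.\ equal to their weighted mean $h_r^{(0)}$, so $T^*_{r,0}>h_r^{(0)}$. By Lemma~\ref{L.g}, $\Phi_k(z-)\ge g_{r,0}(w)-h_r^{(0)}>0$ for $0<w<z$. Now apply Theorem~\ref{T.Max}(b).
\end{proof}

\subsection{Bounds that do not depend on $c$ and $d$}\label{SS.NoMedia}

Here $k<\infty$, all sums over $s$ are finite, and $\alpha$ may equal one. The identities \eqref{eq:Decomp} and \eqref{eq:Delta} remain valid. The constants in Lemmas~\ref{L.Row} and~\ref{L.Xi} do not involve $c$ or $d$, and neither do the constants below. The geometric decay previously supplied by $\alpha$ now comes from the Markov chain on communities.

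\begin{proof}[Proof of Theorem~\ref{T.NoMedia}]
The chain with matrix $M_n$ is killed right after it visits a community with $\lambda_{r'}=0$. So $\sum_{t\ge1}\sum_{r':\lambda_{r'}=0}(M_n^t)_{rr'}\le1$. Together with \eqref{eq:MarkBound}, this bounds $\hat h^{(s)}$, $\tau^{(s)}$, $\|D^{(k)}\|_\infty$ and the innermost sums in \eqref{eq:Delta} by $\Gamma$. In particular \eqref{eq:DeltaBound} holds, and $\|\xi_i^{(0)}\|_{L^p}\le\Gamma\sqrt{p/\theta}$ by Lemma~\ref{L.Row}. Since the error is bounded, we may assume $\theta\ge\Gamma_1\log n$ for a large constant $\Gamma_1$.

Let $\Omega$ be the event that $\iota\equiv\chi\equiv0$ and $\sum_{j:J_j=r'}C_{ij}\ge\frac12(M_n)_{J_ir'}$ for all $i$ and $r'$. By Bernstein's inequality, $\PP(\Omega^c)\le\Gamma ne^{-\gamma\theta}\le\Gamma\theta^{-1/2}$ if $\Gamma_1$ is large enough.

Let $\cC$ be the set of recurrent states of the substochastic matrix $M$, and let $\mathbf 1_{\rm tr}$ be the indicator vector of the vertices with labels outside $\cC$. The matrix $M_n$ has the same positive entries as $M$, and they are bounded below uniformly in $n$. This has two consequences, for some $a<1$ independent of $n$.

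First, let $r\in\cC$ and $m_{rr'},m_{rr''}>0$. Then $r'$ and $r''$ lie in the same cyclic class of a closed class, so Doeblin's argument gives $\|(M_n^t)_{r'\bullet}-(M_n^t)_{r''\bullet}\|_1\le\Gamma a^t$. Vertices with labels in $\cC$ satisfy $|y_j^{(s)}|\le\ell\omega_s$. Hence the oscillation of $\tau_j^{(s+1)}$ over $\{j:m_{rJ_j}>0\}$ is at most
\[
A_s:=\Gamma\sum_{t\ge0}a^t\omega_{s+1+t},\qquad\text{and}\qquad\sum_{s\ge0}A_s\le\Gamma.
\]
Since $\hat h_r^{(s)}$ is an average of these values, Lemma~\ref{L.Row} applies with $A=A_s$ at vertices with labels in $\cC$.

Second, on $\Omega$, the chain with matrix $C$ is killed or reaches a label in $\cC$ within $K$ steps with probability at least $\gamma$, from any starting vertex. It never leaves $\cC$ afterwards. Hence $\|C^s\mathbf 1_{\rm tr}\|_\infty\le\Gamma a^s$ on $\Omega$.

Write $|\xi_j^{(s)}|1(\Sigma_j>0)=f_j^{(s)}+\tilde f_j^{(s)}$, where $f^{(s)}$ is supported on the labels in $\cC$ and $\tilde f^{(s)}$ on the other labels. Both vectors are local. By Lemmas~\ref{L.Row} and~\ref{L.Xi},
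\[
\EE[\Xi(f^{(s)})]\le\Gamma A_s\theta^{-1/2},\qquad\EE[\Xi(\tilde f^{(s)})]\le\Gamma\theta^{-1/2}.
\]
On $\Omega$ we have $|\eta^{(s)}|=f^{(s)}+\tilde f^{(s)}$ and $Cf^{(s)}\le\Gamma\Xi(f^{(s)})$. Because $\cC$ is closed, we also have $C\tilde f^{(s)}\le\Gamma\Xi(\tilde f^{(s)})\mathbf 1_{\rm tr}$. Therefore, by \eqref{eq:Decomp},
\[
\EE\big[1_\Omega\|e^{(0)}-\xi^{(0)}\|_\infty\big]\le\Gamma\sum_{s\ge1}\Big(\EE[\Xi(f^{(s)})]+a^{s-1}\EE[\Xi(\tilde f^{(s)})]\Big)\le\Gamma\theta^{-1/2}.
\]
The contributions of $\Omega^c$ and of $\Delta$ are also $O(\theta^{-1/2})$. Finally, the moment bound on $\xi_i^{(0)}$ gives $\EE[|\xi_i^{(0)}|]\le\Gamma\theta^{-1/2}$ and $\EE[\max_i|\xi_i^{(0)}|]\le\Gamma\sqrt{\log n/\theta}$. Letting $\bu$ run over the coordinate vectors proves both statements.
\end{proof}

\end{document}
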